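\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bsu}{\boldsymbol{u}}
\newcommand{\bsv}{\boldsymbol{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\supp}{supp}

\allowdisplaybreaks

\begin{document}

\title{Growth of the Erd\H{o}s--Szekeres product of sines for distinct frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound from below the maximum of the sine product $P_A(\alpha)=\prod_{a\in A}|2\sin\pi a\alpha|$. For every set $A\subseteq\{1,\ldots,N\}$ with $n$ elements we show that
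$$\max_\alpha P_A(\alpha)\geq\exp\left(n^{c/(\log\log N)^8}\right),$$
provided that $(\log\log N)^{12}\leq c\log n$. For frequencies of at most quasi-polynomial size, this is within a power of $\log\log n$ in the top exponent of the bound $\exp(n^c)$ asked for by Erd\H{o}s. The best published bound valid for all such sets is $2\sqrt n$. Our result also allows repeated frequencies, and shows that the small products of Belov and Konyagin cannot be matched in this range unless some frequency is repeated at least $(\log n)^{1/7-o(1)}$ times.
\end{abstract}

\centerline{\begin{minipage}{130mm}
{\em Keywords:} Trigonometric product, Sudler product, Erd\H{o}s--Szekeres problem, cosine problem, VC dimension.\\
{\em MSC 2020:} 11L03, 42A05, 11B30, 11C08
\end{minipage}}

\section{Introduction}
Given a list $A$ of $n$ positive integers, called frequencies, we consider the sine product and its maximum
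$$P_A(\alpha)=\prod_{a\in A}|2\sin\pi a\alpha|,\qquad \|P_A\|=\max_{\alpha\in\RR}P_A(\alpha).$$
The choice $A=\{1,\ldots,n\}$ gives the Sudler product, whose maximum grows exponentially \cite{ES,Su}. Much is known about this product at a fixed irrational $\alpha$. For instance, Grepstad and Neum\"uller \cite{GN} proved that it is asymptotically periodic along the best approximation denominators of any quadratic irrational (see \cite{AB,ATZ} for later developments).

The subject goes back to a question of Erd\H{o}s and Szekeres \cite{ES}: how small can $\|P_A\|$ be if the $n$ frequencies are chosen freely? Denote the minimum by $f(n)$, and by $f_*(n)$ if the frequencies must be distinct. Erd\H{o}s asked whether $\log f(n)\geq n^c$ for some $c>0$ and all large $n$ (see \cite{Bl}). Belov and Konyagin \cite{BK} answered this in the negative by showing that $\log f(n)=\OO(\log^4n)$. Their frequencies are repeated, however, and for $f_*(n)$ the question is open. The lower bound $\sqrt{2n}$ from \cite{ES} was only recently raised to $2\sqrt n$ by Tang \cite{Ta}.

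Stronger bounds are known under hypotheses on the divisibility, growth or additive independence of the frequencies \cite{BBR,Bi,Bo,BC}. For subproducts of the Sudler product, Bourgain and Chang proved the following.

\begin{thm}[{\cite[Propositions 1.1 and 1.2]{BC}}]\label{thm:BC}
There is a constant $c>0$ such that, for large $N$, every set $A\subseteq\{1,\ldots,N\}$ with $n>(1-c)N$ elements satisfies $\log\|P_A\|>cn$. On the other hand, there are sets $A\subseteq\{1,\ldots,N\}$ with $n\asymp N$ elements and
$$\log\|P_A\|=\OO\left(\sqrt{n\log n}\,\log\log n\right).$$
\end{thm}

Our goal is a lower bound close to $\exp(n^c)$ which assumes nothing about the density or the additive structure of $A$.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $J\geq1$ be an integer and let $\omega\geq3$. Suppose $A$ is a list of $n$ positive integers, each of which occurs at most $J$ times and has at most $\omega$ distinct prime factors. If $J^7(\log\omega)^{12}\leq c\log n$, then
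$$\|P_A\|\geq\exp\left(n^{c/(J^5(\log\omega)^8)}\right).$$
\end{thm}

\begin{cor}\label{cor:main}
There is an absolute constant $c>0$ for which the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{it:size} If $N\geq16$ and $(\log\log N)^{12}\leq c\log n$, then every set $A\subseteq\{1,\ldots,N\}$ with $n$ elements satisfies
$$\|P_A\|\geq\exp\left(n^{c/(\log\log N)^8}\right).$$
\item\label{it:order} Let $f_*(n,N)$ be the minimum of $\|P_A\|$ over these sets. If $n\to\infty$ and $3n\leq N\leq\exp\exp((\log n)^{o(1)})$, then
$$\log\log f_*(n,N)=(\log n)^{1+o(1)}.$$
\item\label{it:mult} Fix $0\leq\beta<1/7$. If $A$ is a list of $n$ frequencies of size at most $\exp\exp((\log n)^{o(1)})$, none occurring more than $(\log n)^\beta$ times, then
$$\log\log\|P_A\|\geq(\log n)^{1-5\beta-o(1)}.$$
\end{enumerate}
\end{cor}

When $J$ and $\omega$ are bounded, Theorem \ref{thm:main} gives a bound of exactly the form Erd\H{o}s asked for. In general it falls short of this by a power of $\log\omega$ in the top exponent, so it does not settle his question for $f_*(n)$.

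The problem is related to Chowla's cosine problem. By an inequality of Atkinson \cite{At}, a lower bound for $\log\|P_A\|$ yields, up to a factor $\log n$, the same lower bound for $-\min_\alpha\sum_{a\in A}\cos2\pi a\alpha$. Polynomial bounds for the latter quantity were first obtained by Bedert \cite{Be} and by Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}; see also \cite{Sh}. No converse to Atkinson's inequality is known. The difficulty is that $\log P_A$ mixes all dilates of the cosine sum, and a negative value of one dilate may be cancelled by the others. What we can extract from a bound on $\|P_A\|$ is a majorant of the cosine sum with small Fourier coefficients.

\begin{defi}\label{def:dom}
Let $K,M\geq2$. A finitely supported function $\vp:\ZZ\to\RR$ is \emph{$(K,M)$-dominated} if there is a function $W\in L^2(\RR/\ZZ)$, with Fourier coefficients $W_k$, such that
$$\Big|\sum_k\vp(k)e^{2\pi ik\alpha}\Big|\leq W(\alpha)\ \text{ a.e.},\qquad W_0\leq K,\qquad |W_k|\leq M\ \text{ for }k\neq0.$$
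\end{defi}

Most of our work goes into showing that this weak property already limits the support of an integer-valued function.

\begin{thm}\label{thm:dom}
If $\vp:\ZZ\to\{0,1,\ldots,J\}$ is $(K,M)$-dominated and not identically zero, then
$$\log|\supp\vp|=\OO\left(JM^4(\log K+M^2)\right).$$
\end{thm}

Several ingredients of the proof come from earlier work. The truncated M\"obius inversion in Lemma \ref{lem:majorant} is that of Bourgain and Chang \cite{BC}. The convolution estimate in Lemma \ref{lem:hadamard} is due to Bedert \cite[Section 5]{Be}, who applied it to a pattern on three points. We apply it to patterns given by Hadamard matrices, a standard tool for bounding factorization norms from below (see \cite{LMSS}). Lemma \ref{lem:packing} adapts Dudley's packing argument \cite{Du}, and the use of VC dimension to find almost periods goes back to Alon, Fox and Zhao \cite{AFZ} and Sisask \cite{Si}. The last step is modelled on the connectedness argument of Green and Konyagin \cite{GK} and on regularity arguments for stable sets \cite{TW}.

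The paper is organized as follows. Notation and three classical results are collected in Section \ref{sec:prelim}. In Section \ref{sec:majorant} we show that the counting function of $A$ is dominated. Theorem \ref{thm:dom} is then proved in three steps. A dominated function rarely contains a Hadamard pattern (Section \ref{sec:hadamard}). If its support is large, it therefore has many almost periods (Section \ref{sec:periods}). These are incompatible with the support being finite (Section \ref{sec:domproof}). We deduce Theorem \ref{thm:main} and Corollary \ref{cor:main} in Section \ref{sec:proof}, and discuss what remains open in Section \ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
\begin{itemize}
\item All constants implied by $\OO$ are absolute, and $e(x)=e^{2\pi ix}$. We write $\mu$ for the M\"obius function and $\tau$ for the divisor function. Divisors are always positive, and $p$ denotes a prime.

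\item Integrals and $L^q$ norms are taken over $\RR/\ZZ$. The Fourier coefficients of an integrable function $W$ are $W_k=\int W(\alpha)e(-k\alpha)\,d\alpha$.

\item For a finitely supported function $g$ on $\ZZ$ we put $\widehat g(\alpha)=\sum_kg(k)e(k\alpha)$ and $\|g\|_{\mathcal A}=\|\widehat g\|_1$. For a constant $z$ we put $\|z+g\|_{\mathcal A}=|z|+\|g\|_{\mathcal A}$. This norm is translation invariant. It is also submultiplicative, since $\widehat{gh}=\widehat g*\widehat h$.

\item For a finite non-empty set $Y\subset\ZZ$, we denote by $1_Y$ its indicator function and by $\nu_Y=1_Y/|Y|$ the uniform distribution on $Y$.
\end{itemize}

\subsection{Three classical results}
The first result combines the Balog--Szemer\'edi--Gowers theorem with the Pl\"unnecke--Ruzsa inequality (see \cite[Sections 2.5 and 6.5]{TV}).

\begin{thm}\label{thm:BSG}
There is an absolute constant $C$ with the following property. Let $T\geq2$, and let $S\subset\ZZ$ be a finite non-empty set in which $s_1+s_2=s_3+s_4$ has at least $|S|^3/T$ solutions. Then some $X\subseteq S$ satisfies
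$$|X|\geq T^{-C}|S|\quad\text{and}\quad|X+X-X-X|\leq T^C|X|.$$
\end{thm}

A family of sets \emph{shatters} a set $I$ if every subset of $I$ is the intersection of $I$ with a member of the family.

\begin{thm}[Sauer--Shelah lemma \cite{Sa}]\label{thm:sauer}
A family of subsets of $\{1,\ldots,m\}$ which shatters no set of size $D$ has at most $\sum_{j<D}\binom mj\leq(m+1)^D$ members.
\end{thm}

\begin{thm}[von Neumann's minimax theorem]\label{thm:minimax}
Let $U$ and $V$ be finite non-empty sets, let $\Delta:U\times V\to\RR$, and let $\eta\in\RR$. Suppose that for every probability distribution $\lambda$ on $U$ there is $v\in V$ with $\sum_u\lambda(u)\Delta(u,v)\leq\eta$. Then there is a probability distribution $\sigma$ on $V$ with $\sum_v\sigma(v)\Delta(u,v)\leq\eta$ for all $u\in U$.
\end{thm}

\section{A majorant for the cosine sum}\label{sec:majorant}
In this section $A$ is a list of $n\geq2$ frequencies, each occurring at most $J$ times and having at most $\omega$ distinct prime factors, where $\omega\geq3$. Let $\vp(k)$ be the number of times $|k|$ occurs in $A$, so that
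$$\widehat\vp(\alpha)=2\sum_{a\in A}\cos2\pi a\alpha.$$
We show that $\vp$ is $(K,M)$-dominated, with $K$ controlled by $\|P_A\|$ and $M$ controlled by a divisor sum.

\subsection{A divisor sum}

\begin{lem}\label{lem:divisor}
For every integer $k\neq0$ we have
$$\sum_{m\mid k}\frac{\tau(m)}m\vp(k/m)=\OO(J\log^2\omega).$$
\end{lem}

\begin{proof}
We may assume that $k>0$ and that the sum is non-zero. Let $m_0$ be the least divisor of $k$ with $\vp(k/m_0)\neq0$. Then $k$ has at most $y:=\omega+\log_2m_0$ distinct prime factors. Put $s=1/(4\log y)$, so that $0<s<1/4$. Only divisors $m\geq m_0$ contribute, and hence the sum is at most
$$Jm_0^{-s}\sum_{m\mid k}\tau(m)m^{s-1}\leq Jm_0^{-s}\prod_{p\mid k}(1-p^{s-1})^{-2}.$$
For $p\leq y$ we have $p^s\leq1+2s\log p$. Mertens' estimates therefore give
$$\sum_{p\mid k}p^{s-1}\leq\sum_{p\leq y}\frac{1+2s\log p}p+y\cdot y^{s-1}=\log\log y+\OO(1).$$
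As $\sum_pp^{2s-2}=\OO(1)$, the sum in the lemma is $\OO(Jm_0^{-s}\log^2y)$. If $\log_2m_0\leq\omega$, then $y\leq2\omega$ and we are done. Otherwise $m_0\geq2^{y/2}$, and $m_0^{-s}\log^2y\leq2^{-y/(8\log y)}\log^2y=\OO(1)$.
\end{proof}

\subsection{Construction of the majorant}

\begin{lem}\label{lem:majorant}
Let $L=\log\|P_A\|$. There is an absolute constant $C_0\geq2$ such that $\vp$ is $(K,M)$-dominated with
$$K=C_0(1+L\log n)\quad\text{and}\quad M=C_0J\log^2\omega.$$
\end{lem}

\begin{proof}
Put $G=-2\log P_A$. The expansion $\log|2\sin\pi\alpha|=-\sum_{m\geq1}m^{-1}\cos2\pi m\alpha$ holds in $L^2$, and so does
$$G(\alpha)=\sum_{m\geq1}\frac{\widehat\vp(m\alpha)}m.$$
Thus $G_0=0$, and $G_k=\sum_{m\mid k}\vp(k/m)/m$ for $k\neq0$. Since $G\geq-2L$ and $G_0=0$, we have $L\geq0$ and $|G|\leq G+4L$.

Let $Q=n^4$ and $\mu_Q(m)=\sum_{d\mid m,\,d\leq Q}\mu(d)$. Then $\mu_Q(1)=1$, and $\mu_Q(m)=0$ for $1<m\leq Q$. It follows that
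$$\sum_{d\leq Q}\frac{\mu(d)}dG(d\alpha)=\widehat\vp(\alpha)+r(\alpha),\quad\text{where}\quad r(\alpha)=\sum_{m>Q}\frac{\mu_Q(m)}m\widehat\vp(m\alpha).$$
We have $|\mu_Q(m)|\leq\tau(m)=\OO(m^{1/4})$. Treating the $2n$ exponentials in $\widehat\vp$ separately and using Parseval's identity, we get
$$\|r\|_2\leq2n\Big(\sum_{m>Q}\frac{\tau(m)^2}{m^2}\Big)^{1/2}=\OO(nQ^{-1/4})=\OO(1).$$

Now define
$$W(\alpha)=\sum_{d\leq Q}\frac{G(d\alpha)+4L}d+|r(\alpha)|.$$
Then $|\widehat\vp|\leq W$ almost everywhere, and $W_0\leq4L(1+\log Q)+\OO(1)$. The coefficients of $G$ are non-negative, so for $k\neq0$ we have
$$|W_k|\leq\sum_{d\mid k}\frac{G_{k/d}}d+\|r\|_1=\sum_{m\mid k}\frac{\tau(m)}m\vp(k/m)+\OO(1).$$
The claim follows from Lemma \ref{lem:divisor}.
\end{proof}

\section{Hadamard patterns}\label{sec:hadamard}
Throughout Sections \ref{sec:hadamard}--\ref{sec:domproof}, we let $\vp$ be any function as in Theorem \ref{thm:dom}, with majorant $W$ and support $S$. We may assume that $J=\max\vp$, and then
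\begin{equation}\label{eq:JK}
J\leq\|\vp\|_{\mathcal A}\leq K.
\end{equation}
The bounds on the coefficients of $W$ will be used in two ways. For real-valued $h\in L^2$ we have
\begin{equation}\label{eq:quad}
\iint W(\alpha-\beta)h(\alpha)h(\beta)\,d\alpha\,d\beta=\sum_kW_k|h_k|^2\leq M\|h\|_2^2+K\|h\|_1^2,
\end{equation}
and for a finite non-empty set $Y\subset\ZZ$ we have
\begin{equation}\label{eq:cluster}
\int W|\widehat{\nu_Y}|^2=\frac1{|Y|^2}\sum_{y,y'\in Y}W_{y-y'}\leq M+\frac K{|Y|}.
\end{equation}

Let $D$ be the least power of two with $D\geq4(M+1)^2$, so that $D=\OO(M^2)$. Let $H$ be the $D\times D$ Hadamard matrix obtained as a tensor power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Its entries are $\pm1$, their sum is $D$, and its operator norm is $\sqrt D$.

\begin{defi}
Two vectors $\bsu,\bsv\in\ZZ^D$ form a \emph{Hadamard pair} if there is a level $\ell\in\{1,\ldots,J\}$ such that, for all $1\leq i,j\leq D$,
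$$\vp(u_i+v_j)\geq\ell\iff H_{ij}=1.$$
\end{defi}

Such pairs may exist, but only few translates of a given pair can have this property. We write $\bsv+x$ for $(v_1+x,\ldots,v_D+x)$.

\begin{lem}\label{lem:hadamard}
For any $\bsu,\bsv\in\ZZ^D$, there are at most $(2K)^{4JD^2}$ integers $x$ such that $\bsu$ and $\bsv+x$ form a Hadamard pair.
\end{lem}

\begin{proof}
Fix a matrix $(b_{ij})$ with entries in $\{0,\ldots,J\}$ such that, for some $\ell\in\{1,\ldots,J\}$, we have $b_{ij}\geq\ell$ exactly when $H_{ij}=1$. Let
$$E=\{x\in\ZZ:\vp(x+u_i+v_j)=b_{ij}\text{ for all }i,j\}.$$
This set is finite, because $b_{11}\geq1$. There are at most $(J+1)^{D^2}\leq2^{JD^2}$ such matrices, so it suffices to show that $|E|\leq(2K)^{3JD^2}$.

By Lagrange interpolation,
$$1_E(x)=\prod_{i,j}\ \prod_{\substack{0\leq s\leq J\\s\neq b_{ij}}}\frac{\vp(x+u_i+v_j)-s}{b_{ij}-s}.$$
There are $JD^2$ factors, and by \eqref{eq:JK} each has norm at most $2K$. Hence
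\begin{equation}\label{eq:normE}
\|1_E\|_{\mathcal A}\leq(2K)^{JD^2}.
\end{equation}

Next consider the function
$$F(x)=D^{-3/2}\sum_{i,j}H_{ij}\,\vp(x+u_i+v_j).$$
Its Fourier transform is $\widehat\vp(\alpha)D^{-3/2}\sum_{i,j}H_{ij}e(-u_i\alpha)e(-v_j\alpha)$. Since $H$ has operator norm $\sqrt D$, the double sum is at most $D^{3/2}$ in modulus, and so $|\widehat F|\leq W$. On the other hand, $H_{ij}(b_{ij}-\ell+\frac12)\geq\frac12$ for all $i,j$. For $x\in E$ this gives
$$F(x)=D^{-3/2}\Big(\sum_{i,j}H_{ij}\big(b_{ij}-\ell+\tfrac12\big)+\big(\ell-\tfrac12\big)D\Big)\geq\frac{\sqrt D}2\geq M+1.$$
We apply Parseval's identity to $F1_E$ and $1_E$, and then \eqref{eq:quad} with $h=|\widehat{1_E}|$, to obtain
\begin{align*}
(M+1)|E|\leq\sum_{x\in E}F(x)&=\iint\widehat F(\alpha-\beta)\,\widehat{1_E}(\beta)\,\overline{\widehat{1_E}(\alpha)}\,d\alpha\,d\beta\\
&\leq M|E|+K\|1_E\|_{\mathcal A}^2.
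\end{align*}
Together with \eqref{eq:normE}, this yields $|E|\leq K(2K)^{2JD^2}\leq(2K)^{3JD^2}$.
\end{proof}

\section{Almost periods of $\vp$}\label{sec:periods}
In this section we show that if $S$ is large, then there is a random shift which leaves $\vp$ almost unchanged on every translate of a certain set $X\subseteq S$.

\subsection{A subset with small doubling}

\begin{lem}\label{lem:X}
There are an absolute constant $\kappa\geq1$ and a set $X\subseteq S$ such that, with $Z=X-X$,
$$|X|\geq K^{-\kappa}|S|\quad\text{and}\quad|X|\leq|Z|\leq|Z-Z|\leq K^\kappa|X|.$$
\end{lem}

\begin{proof}
By Parseval's identity and H\"older's inequality,
$$|S|^3\leq\|\widehat\vp\|_2^6\leq\|\widehat\vp\|_1^2\,\|\widehat\vp\|_4^4\leq K^2J^4\cdot\#\{(s_1,\ldots,s_4)\in S^4:s_1+s_2=s_3+s_4\}.$$
In view of \eqref{eq:JK}, Theorem \ref{thm:BSG} applies with $T=K^6$.
\end{proof}

We fix these sets $X$ and $Z$. For the rest of this section, $\eps$ is a number satisfying
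\begin{equation}\label{eq:large}
0<\eps\leq\frac1{100JD}\quad\text{and}\quad|S|\geq(K/\eps)^{(\kappa+9)JD^2}.
\end{equation}

\subsection{Packing the translates of $\vp$}
Given a finitely supported probability distribution $\lambda$ on $\ZZ$, we define a pseudometric on $\ZZ$ by
$$d_\lambda(x,x')=\PP\big(\vp(x+u+z)\neq\vp(x'+u+z)\big),$$
where $u$ has distribution $\lambda$, and $z$ is uniform on $Z$ and independent of $u$.

\begin{lem}\label{lem:packing}
Assume \eqref{eq:large}. For every $\lambda$ there is a set $X'\subseteq X$ with $|X'|\geq K$ such that $d_\lambda(x,x')\leq2\eps$ for all $x,x'\in X'$.
\end{lem}

\begin{proof}
Let $R=\lceil\eps^{-4JD}\rceil$ and $m=\lceil3\eps^{-1}\log R\rceil$. Then
\begin{equation}\label{eq:Rm}
R\leq\eps^{-5JD}\quad\text{and}\quad m+1\leq15JD\eps^{-2}+2\leq\eps^{-3}.
\end{equation}
We claim that there are no $R$ integers $x_1,\ldots,x_R$ whose mutual distances all exceed $\eps$. Suppose that there are. Take independent copies $(u_j,z_j)$, $1\leq j\leq m$, of $(u,z)$. Put $v_j=u_j+z_j$, and consider the random $R\times m$ matrix with entries $\vp(x_i+v_j)$.

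Two given rows coincide with probability at most $(1-\eps)^m\leq R^{-3}$. Hence all rows are distinct with probability greater than $1/2$.

Now fix row indices $i_1,\ldots,i_D$ and distinct column indices $j_1,\ldots,j_D$. We bound the probability that $(x_{i_1},\ldots,x_{i_D})$ and $(v_{j_1},\ldots,v_{j_D})$ form a Hadamard pair, conditioning on all the $u_j$. The vector $(z_{j_1},\ldots,z_{j_D})$ is uniform on $Z^D$, and it is determined by $z_{j_1}$ and the $D-1$ differences $z_{j_t}-z_{j_1}\in Z-Z$. Once the differences are fixed, changing $z_{j_1}$ translates the vector $(v_{j_1},\ldots,v_{j_D})$. By Lemmas \ref{lem:hadamard} and \ref{lem:X}, the probability is therefore at most
$$\frac{|Z-Z|^{D-1}(2K)^{4JD^2}}{|Z|^D}\leq\frac{K^{\kappa D}(2K)^{4JD^2}}{|S|}\leq\frac{K^{(\kappa+8)JD^2}}{|S|}.$$
By \eqref{eq:Rm}, there are at most $(Rm)^D\leq\eps^{-8JD^2}$ choices of indices. It follows from \eqref{eq:large} that some choice gives a Hadamard pair with probability less than $1/2$.

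We may thus fix $v_1,\ldots,v_m$ such that the $R$ rows are distinct and no choice of indices gives a Hadamard pair. For each $\ell\in\{1,\ldots,J\}$, consider the family of sets
$$I_{i,\ell}=\{j:\vp(x_i+v_j)\geq\ell\},\qquad 1\leq i\leq R.$$
If this family shattered a set $\{j_1,\ldots,j_D\}$, then for each $s$ we could find $i_s$ such that $j_t\in I_{i_s,\ell}$ exactly when $H_{st}=1$. This would be a Hadamard pair. By Theorem \ref{thm:sauer}, the family therefore has at most $(m+1)^D$ members. Since row $i$ is determined by $I_{i,1},\ldots,I_{i,J}$, we get
$$R\leq(m+1)^{JD}\leq\eps^{-3JD}<R.$$
This contradiction proves the claim.

Finally, take a maximal subset of $X$ whose mutual distances exceed $\eps$. It has fewer than $R$ elements, and every point of $X$ is within distance $\eps$ of one of them. Hence some $X'\subseteq X$ of diameter at most $2\eps$ satisfies
$$|X'|\geq|X|/R\geq K^{-\kappa}\eps^{5JD}|S|\geq K.\qedhere$$
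\end{proof}

\subsection{A random shift that works on all translates of $X$}
The set $X'$ in Lemma \ref{lem:packing} depends on $\lambda$. We remove this dependence by averaging.

\begin{lem}\label{lem:shift}
Assume \eqref{eq:large}. There is a symmetric probability distribution $w$ on $Z$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{it:w1} We have $\sum_{t>0}w(t)\geq1/4$.
\item\label{it:w2} The function $\psi(x)=\sum_tw(t)\vp(x+t)$ satisfies $\|\psi\|_{\mathcal A}\leq M+1$.
\item\label{it:w3} For every $u\in\ZZ$,
$$\sum_tw(t)\,\#\{y\in X:\vp(u+y+t)\neq\vp(u+y)\}\leq2K^\kappa\eps|X|.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be the family of subsets of $X$ with at least $K$ elements. For $X'\in V$ and $u\in\ZZ$, put
$$\Delta(u,X')=\PP\big(\vp(u+y+x'-x)\neq\vp(u+y)\big),$$
where $y\in X$ and $x,x'\in X'$ are uniform and independent. This vanishes unless $u$ lies in the finite set $U=S-X-Z$.

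Let $\lambda$ be a distribution on $U$, and let $X'\in V$ be given by Lemma \ref{lem:packing}. For fixed $x,x'\in X'$, the variable $z=y-x$ is uniform on $X-x\subseteq Z$. If $u$ has distribution $\lambda$ and is independent of $y$, we thus have
$$\PP\big(\vp(u+y+x'-x)\neq\vp(u+y)\big)\leq\frac{|Z|}{|X|}\,d_\lambda(x,x')\leq2K^\kappa\eps.$$
Averaging over $x$ and $x'$ gives $\sum_u\lambda(u)\Delta(u,X')\leq2K^\kappa\eps$. By Theorem \ref{thm:minimax}, there is a distribution $\sigma$ on $V$ such that $\sum_{X'}\sigma(X')\Delta(u,X')\leq2K^\kappa\eps$ for all $u\in\ZZ$.

Choose $X'$ according to $\sigma$, then choose $x,x'\in X'$ uniformly and independently, and let $w$ be the distribution of $x'-x$. Property \ref{it:w3} is what we have just shown. The distribution $w$ is symmetric and $w(0)\leq1/K\leq1/2$, which gives \ref{it:w1}. Finally, $\widehat\psi=\widehat\vp\,\widehat w$ and $\widehat w=\sum_{X'}\sigma(X')|\widehat{\nu_{X'}}|^2$, so \eqref{eq:cluster} yields
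$$\|\psi\|_{\mathcal A}\leq\sum_{X'}\sigma(X')\int W|\widehat{\nu_{X'}}|^2\leq M+1.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:dom}}\label{sec:domproof}
Lemma \ref{lem:shift} approximates $\vp$ by a function $\psi$ whose norm is bounded independently of $K$. We first show that a function of small norm oscillates little on all translates of a suitable large subset of $X$.

\subsection{A set of small oscillation}

\begin{lem}\label{lem:osc}
Let $\psi:\ZZ\to\RR$ be finitely supported with $\|\psi\|_{\mathcal A}\leq B$, where $B\geq1$. There is a set $Y\subseteq X$ with $|Y|\geq10^{-10^4B^2}|X|$ such that, for every $u\in\ZZ$, at least one of the sets
$$\{y\in Y:\psi(u+y)\geq2/3\}\quad\text{and}\quad\{y\in Y:\psi(u+y)\leq1/3\}$$
has fewer than $|Y|/10$ elements.
\end{lem}

\begin{proof}
For finitely supported $g$, put $\Phi(g)=\int|\widehat\psi||\widehat g|^2$. This is a non-negative quadratic form, and $\Phi(\nu_Y)\leq B$ for every $Y$.

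Suppose that a set $Y$ fails to have the required property at some $u$. Let $Y_1=\{y\in Y:\psi(u+y)\geq2/3\}$ and $Y_0=Y\setminus Y_1$. Then $\theta=|Y_1|/|Y|$ lies in $[1/10,9/10]$. The mean of $\psi(u+y)$ over $Y_1$ is at least $2/3$. Its mean over $Y_0$ is at most $2/3-1/30$, since all values there are below $2/3$ and at least a tenth of them are at most $1/3$. By Parseval's identity and the Cauchy--Schwarz inequality,
$$\frac1{30}\leq\int|\widehat\psi|\,|\widehat{\nu_{Y_1}}-\widehat{\nu_{Y_0}}|\leq\big(B\,\Phi(\nu_{Y_1}-\nu_{Y_0})\big)^{1/2}.$$
As $\nu_Y=\theta\nu_{Y_1}+(1-\theta)\nu_{Y_0}$, it follows that
\begin{align*}
\theta\Phi(\nu_{Y_1})+(1-\theta)\Phi(\nu_{Y_0})&=\Phi(\nu_Y)+\theta(1-\theta)\Phi(\nu_{Y_1}-\nu_{Y_0})\\
&\geq\Phi(\nu_Y)+\frac1{10^4B}.
\end{align*}
Thus, replacing $Y$ by one of $Y_0$ and $Y_1$ increases $\Phi(\nu_Y)$ by at least $1/(10^4B)$ and retains at least a tenth of the elements. Starting from $Y=X$, this process stops after at most $10^4B^2$ steps.
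\end{proof}

\subsection{Conclusion}
Put
$$\delta=10^{-10^4(M+1)^2}\quad\text{and}\quad\eps=\frac{\delta}{100JDK^\kappa}.$$
We will show that
\begin{equation}\label{eq:goal}
|S|<(K/\eps)^{(\kappa+9)JD^2}.
\end{equation}
Since $D=\OO(M^2)$ and $J\leq K$, we have $\log(K/\eps)=\OO(\log K+M^2)$. Hence \eqref{eq:goal} implies Theorem \ref{thm:dom}.

Suppose that \eqref{eq:goal} fails. Then \eqref{eq:large} holds, and we obtain $w$ and $\psi$ from Lemma \ref{lem:shift}. Let $Y$ be given by Lemma \ref{lem:osc} with $B=M+1$, so that $|Y|\geq\delta|X|$. By Lemma \ref{lem:shift}\ref{it:w3}, for every $u\in\ZZ$ we have
\begin{equation}\label{eq:onY}
\sum_tw(t)\,\#\{y\in Y:\vp(u+y+t)\neq\vp(u+y)\}\leq\frac{|Y|}{50J}.
\end{equation}
Consider the density of $S$ on the translates of $Y$, namely
$$\rho(u)=\frac{\#\{y\in Y:\vp(u+y)\geq1\}}{|Y|}.$$

We first observe that $\rho$ takes no value in $[1/5,4/5]$. Indeed, \eqref{eq:onY} gives
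$$\sum_{y\in Y}|\psi(u+y)-\vp(u+y)|\leq|Y|/50,$$
so $|\psi(u+y)-\vp(u+y)|\leq1/3$ for all but at most $|Y|/10$ elements $y\in Y$. If $1/5\leq\rho(u)\leq4/5$, then $\vp(u+y)\geq1$ for at least $|Y|/5$ elements, and $\vp(u+y)=0$ for at least $|Y|/5$ elements. Both sets in Lemma \ref{lem:osc} would then have at least $|Y|/10$ elements, contrary to the choice of $Y$.

Since $Y\subseteq S$, we have $\rho(0)=1$. Since $S$ is finite, there is a largest integer $u$ with $\rho(u)>4/5$. By the previous paragraph, $\rho(u+t)<1/5$ for all $t>0$. Lemma \ref{lem:shift}\ref{it:w1} now gives
$$\sum_tw(t)\,|\rho(u+t)-\rho(u)|\geq\frac14\cdot\frac35=\frac3{20}.$$
By \eqref{eq:onY}, however, the left hand side is at most $1/50$. This contradiction proves \eqref{eq:goal}, and with it Theorem \ref{thm:dom}. \qed

\begin{rem*}
The ordering of $\ZZ$ enters only through Lemma \ref{lem:shift}\ref{it:w1} and the last paragraph. Some such input is necessary, since the indicator function of a finite subgroup of any size has a non-negative Fourier transform and so provides its own majorant.
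\end{rem*}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Write $\Lambda=\log\omega>1$ and $L=\log\|P_A\|$. The hypothesis $J^7\Lambda^{12}\leq c\log n$ implies $\log n\geq1/c$, so by taking $c$ small we may assume that $n$ is large.

The function $\vp$ of Section \ref{sec:majorant} takes values in $\{0,\ldots,J\}$, and its support has at least $n/J$ elements. By Lemma \ref{lem:majorant} it is $(K,M)$-dominated, with $K=C_0(1+L\log n)$ and $M=C_0J\Lambda^2$. Theorem \ref{thm:dom} therefore gives an absolute constant $C_1\geq1$ such that
$$\log n\leq C_1J^5\Lambda^8\log K+C_1J^7\Lambda^{12}.$$
If $c\leq1/(4C_1)$, then the last term is at most $\frac12\log n$, and so
\begin{equation}\label{eq:logK}
\log K\geq\frac{\log n}{2C_1J^5\Lambda^8}.
\end{equation}
Moreover, $J^5\Lambda^8\leq(J^7\Lambda^{12})^{5/7}\leq(\log n)^{5/7}$. Thus $\log K\geq(\log n)^{2/7}/(2C_1)$, and for large $n$ we have
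$$L=\frac{K/C_0-1}{\log n}\geq K^{1/2}.$$
Combining this with \eqref{eq:logK}, we arrive at $\log L\geq c\log n/(J^5\Lambda^8)$, as claimed. \qed

\subsection{Proof of Corollary \ref{cor:main}}
A positive integer not exceeding $N$ has at most $\log_2N$ distinct prime factors. For $N\geq16$ we may therefore take $\omega=\log_2N$, and then $\log\omega\leq2\log\log N$. Part \ref{it:size} is Theorem \ref{thm:main} with $J=1$ and a smaller constant $c$.

The lower bound in \ref{it:order} follows from \ref{it:size}. For the upper bound we use a construction of Kolountzakis (see \cite[(1.7)]{BC}), which gives $n$ distinct frequencies below $2n+\OO(\sqrt n)$ with $\log\|P_A\|=\OO(\sqrt n\log n)$.

For \ref{it:mult} we take $J=\lfloor(\log n)^\beta\rfloor$ and $\log\omega=(\log n)^{o(1)}$. As $7\beta<1$, the hypothesis of Theorem \ref{thm:main} holds for large $n$, and its conclusion is the stated bound. \qed

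\section{Concluding remarks}\label{sec:remarks}
The products of Belov and Konyagin \cite{BK} have frequencies at most $n$, each repeated $\OO(\log^3n)$ times, and satisfy $\log\log\|P_A\|=\OO(\log\log n)$. By Corollary \ref{cor:main}\ref{it:mult}, multiplicities up to $(\log n)^\beta$ with $\beta<1/7$ force $\log\log\|P_A\|\geq(\log n)^{2/7}$ for large $n$. For frequencies of polynomial size, the multiplicity needed to make the product quasi-polynomially small thus lies between $(\log n)^{1/7-o(1)}$ and $\OO(\log^3n)$. We do not know the correct power.

Some power of $M$ is necessary in Theorem \ref{thm:dom}, since the indicator function of $\{1,\ldots,n\}$ is $(K,M)$-dominated with $K,M=\OO(\log n)$. We do not know whether the coefficient of $\log K$ must depend on $M$. Suppose that for $J=1$ one could prove
$$\log|\supp\vp|\leq C(\log K+M^C)$$
with an absolute constant $C$. Lemma \ref{lem:majorant} would then give $\|P_A\|\geq\exp(n^c)$ throughout the range of Corollary \ref{cor:main}\ref{it:order}. A full answer to Erd\H{o}s' question for $f_*(n)$ would also have to treat frequencies with more than $\exp((\log n)^{o(1)})$ prime factors, for which the sum in Lemma \ref{lem:divisor} can be as large as a power of $\log n$.

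\end{document}
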